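# Slowly growing iterated loop spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the $n$-fold loop spaces with small mod $p$ homology. If the logarithm of the sum of the first $D$ Betti numbers is $O((\log D)^{n-1})$, then after $p$-completion the space differs in finitely many homotopy groups from $\Omega^{n-1}G$, where $G$ is a $p$-compact group. If it is $o((\log D)^{n-1})$, the completion is an infinite loop space with no homotopy in degrees $\ge n$. This holds for every prime and every $n\ge 2$, and the exponent is sharp. The torus theorem for double loop spaces is a special case. As an application, $\Omega^j_0S^m$ is never a $(j+2)$-fold loop space for $m\ge2$.

## 1. Introduction

This paper determines which spaces with small homology can be delooped $n$ times. Fix a prime $p$, and measure the size of a space $Z$ of finite type by
$$\gamma_Z(D)=\log\sum_{i\le D}\dim H_i(Z;\mathbb F_p).$$
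A $p$-compact group is a loop space $G=\Omega BG$ with $BG$ $p$-complete and $\gamma_G$ bounded [DW94]. If $G$ is simply connected, then $\Omega_0^{n-1}G$ is an $n$-fold loop space with $\gamma=O(\log^{n-1}D)$. We show that there are essentially no others.

**Theorem 1.1.** *Let $n\ge 2$, and let $Z$ be a connected $p$-complete $n$-fold loop space of finite type.*

1. *If $\gamma_Z=O(\log^{n-1}D)$, then there is a simply connected $p$-compact group $G$ such that sufficiently highly connected covers of $Z$ and $\Omega^{n-1}G$ are equivalent as $n$-fold loop spaces.*
2. *If $\gamma_Z=o(\log^{n-1}D)$, then $\pi_iZ=0$ for $i\ge n$, and $Z$ is an infinite loop space.*

Badzioch, Chung and Voronov [BCV04] characterize $n$-fold loop spaces as algebras over the theory $\mathcal T^{S^n}$ of all natural operations. Like other delooping machines, theirs leaves open which homotopy types carry the required structure. Theorem 1.1 addresses this question using Betti numbers alone. Connected $p$-compact groups are classified by root data over $\mathbb Z_p$ [AGMV08, AG09], so root data also classify the slowly growing $\mathcal T^{S^n}$-algebras, up to finitely many homotopy groups. Theorem 5.1 below says exactly which homotopy groups may differ, and so turns the first assertion into an equivalence.

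For $n=2$, the first assertion describes all double loop spaces whose homology grows polynomially, in particular those with Noetherian Pontryagin ring. The second assertion generalizes the fact that a finite double loop space is a torus, a case of Hubbuck's theorem [Hub69] whose mod $p$ form is due to Aguadé and Smith [AS86]. It also shows that $\Omega_0^jS^m$, $m\ge 2$, admits no $(j+2)$-fold loop structure of any kind (Corollary 5.2). This includes the range $j>m$, where the homology is unknown in general.

The closest earlier results assume finite generation of cohomology. Kawamoto [Kaw99] proved a torus theorem for Noetherian cohomology. Castellana, Crespo and Scherer proved one for cohomology finitely generated over the Steenrod algebra [CCS07a], and related Noetherian loop spaces to $p$-compact groups [CCS11]. These hypotheses already fail for $\Omega S^3$. We follow the last three authors in using $B\mathbb Z/p$-nullification to produce $G$. In our setting, however, it is not clear beforehand that the nullification even has finite type.

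The proof follows the classes in cohomology at which $p$-th powers stop. Each of them forces infinitely many more, in the manner of Browder's implications [Bro61]. Writing their degrees in base $p$, we show that every further looping multiplies their number by a factor of order $\log D$. Comparing growth rates is an idea of Serre [Ser53]. Digit sums were used to separate the contribution of Eilenberg–Mac Lane spaces by Clément and Scherer [CS06], and to measure reduced unstable modules by Franjou and Schwartz [FS90]. Proposition 3.1 is a substitute for the latter theory that applies to nilpotent classes.

The method needs a bound on growth. It says nothing about iterated loop spaces of complexes such as $S^2\vee S^2$, whose loop space homology grows exponentially.

**Notation 1.2.**

- Homology and cohomology have coefficients in $\mathbb F_p$. Finite type means finite-dimensional homology in each degree.
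- $Y\langle m\rangle$ is the $m$-connected cover of $Y$, $Y[m]$ is its Postnikov section, and $\widetilde Y=Y\langle1\rangle$. The subscript $0$ denotes the base component.
- $\alpha(k)$ is the sum of the digits of $k$ in base $p$.
- $L=B\mathbb Z/p$. A space $Y$ is *null* if $\operatorname{Map}_*(L,Y)\simeq *$. Loop spaces and universal covers of null spaces are null.
- For $p=2$, $\mathcal P^i$ means $Sq^{2i}$.

## 2. Loop spaces and their tops

**2.1.** Let $Y$ be a connected loop space of finite type. By Borel's theorem [MM65], $H^*Y$ is a tensor product of algebras on one generator. We call the nonzero powers $x^{p^a}$, $a\ge0$, of these generators *simple generators*. A *top* is a simple generator of even degree whose $p$-th power is zero.

The number $s_Y(D)$ of simple generators of degree at most $D$ is determined by the Poincaré series, and
$$\dim H_{\le D}Y\le p^{s_Y(D)},\qquad 2^{s_Y(D)}\le \dim H_{\le Ds_Y(D)}Y.$$
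Hence $\gamma_Y=O(\log^dD)$ if and only if $s_Y=O(\log^dD)$. The same holds with $o$ in place of $O$ when $d\ge1$.

**2.2.** We need two results on the fiber $E$ of an $H$-map $Y\to K(\pi,m)$ that is surjective on $\pi_m$. In both cases the kernel of $H^*Y\to H^*E$ is the ideal generated by the image of $\widetilde H^*K(\pi,m)$. They differ in the description of the Hopf algebra cokernel.

- If $m=1$, the cokernel has finitely many simple generators, all of odd degree [Bro59].
- If $m\ge2$ and $\pi$ is $\mathbb Z/p$ or $\mathbb Z$, the cokernel is an extension of a Hopf subalgebra of $H^*K(\pi,m-1)$ by an exterior algebra on generators of odd degree. See [Smi70, Proposition 7.3*] and [CCS07b]; for $K(\mathbb Z,2)$ this is the Gysin sequence.

**Lemma 2.3.** *Let $Y$ be a connected loop space of finite type.*

(a) *If $\gamma_Y=O(\log^dD)$, then $\gamma_{\widetilde Y}=O(\log^dD)$ and $\gamma_{\Omega\widetilde Y}=O(\log^{d+1}D)$. The same holds with $o$ when $d\ge1$.*

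(b) *If $Y$ is a double loop space and $\gamma_Y=O(\log^dD)$, then $\gamma_{BY}=O(\log^{d+1}D)$.*

(c) *Suppose that $Y$ is $p$-complete and has a last nonzero homotopy group $\pi$, in degree $m$. Then $\gamma_Y$ has exact order $\log^mD$ if $\pi$ has torsion, and $\log^{m-1}D$ otherwise.*

*Proof.* The claim about $\widetilde Y$ follows from 2.2. In the $E^2$-term of the Eilenberg–Moore or the bar spectral sequence, each Borel generator contributes a factor at most $2(D+1)$ to the dimension in degrees $\le D$. Generators of degree above $D+1$ contribute nothing. This gives (a) and (b).

For $K(\pi,m)$, part (c) is obtained by counting the generators of Serre and Cartan. In general the upper bound follows from the Serre spectral sequence. For the lower bound we may assume that $m\ge2$ and, by 2.2, that $Y$ is simply connected. Now use the fibration $\Omega(Y[m-1])\to K(\pi,m)\to Y$, whose fiber has $\gamma=O(\log^{m-2}D)$. ∎

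**2.4.** From now on finite type is assumed only when stated. Let $V$ be the operator on $\widetilde H_*Y$ dual to the $p$-th power, and let $PH_*Y$ be the primitives. For an integer $k\ge1$ put
$$P_k^a(Y)=PH_*Y\cap V^aH_{2k}Y,\qquad P_k(Y)=P^0_k(Y),\qquad \mu_k(Y)=\sum_{a\ge0}\dim P^a_k(Y).$$
In finite type, $\mu_k(Y)$ is the number of simple generators of degree $2k$.

If $Y$ is a connected double loop space, then $H_*Y$ is bicommutative and has a Dieudonné module [Sch70, Goe99]. For odd $p$ this ignores the exterior factor on generators of odd degree. Write $M_k(Y)$ for its part in degree $2k$. We use the following properties.

- The Dieudonné functor is exact and preserves filtered colimits.
- The $p$-th power and its dual induce $F:M_k\to M_{pk}$ and $V:M_{pk}\to M_k$, with $FV=VF=p$.
- The kernel of $V$ is the space of primitives, and the cokernel of $F$ is the space of indecomposables.
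- $M_k(Y)$ has length $\mu_k(Y)$, and $p^2M_k=0$ when $p\nmid k$.

**Lemma 2.5.** *Let $Y$ be a connected double loop space. The map $M_k(Y\langle m\rangle)\to M_k(Y)$ is an isomorphism if $\alpha(k)>m$. Moreover,*
$$0\to M_k(\widetilde Y)\to M_k(Y)\to M_k(K(\pi_1Y,1))$$
*is exact for all $k$. In particular $P_k(Y)\subset M_k(\widetilde Y)$ for $k\ge2$.*

*Proof.* By passing to filtered colimits, assume that the homotopy groups are finitely generated. Kill them in finitely many steps of the kind described in 2.2. For $i\le m$, a simple generator of $H^*K(\pi,i)$ in degree $2k$ has $k$ equal to a sum of at most $i$ powers of $p$. Exactness of the Dieudonné functor now gives the first two claims. The last one holds because $H_*K(\pi,1)$ has no primitives above degree two. ∎

**Definition 2.6.** For a simply connected loop space $Y$, let
$$W_k(Y)=\ker\bigl(\sigma:P_{pk-1}(\Omega Y)\to H_{2pk-1}Y\bigr),\qquad w_k(Y)=\dim W_k(Y),$$
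where $\sigma$ is the homology suspension. Thus $W_k(Y)\subset M_{pk-1}(\Omega Y)$, and $W_k$ preserves filtered colimits.

**Proposition 2.7.** *Let $Y$ be a simply connected loop space.*

(a) *If $Y$ has finite type, $w_k(Y)$ is the number of tops of degree $2k$. If $Y$ is a double loop space, there is a natural isomorphism $W_k(Y)\cong M_k(Y)/VM_{pk}(Y)$.*

(b) $\dim P^a_k(Y)/P^{a+1}_{pk}(Y)\le w_k(Y)$.

(c) *The kernel of $F$ on $M_k(\Omega Y)$ has dimension at most $\mu_{pk+1}(Y)$.*

(d) *If $Y$ is a double loop space, then $FW_k(Y)\subset\mathcal P^1_*W_{pk}(Y)$.*

*Proof.* We first recall the structure of the Eilenberg–Moore spectral sequence of Hopf algebras converging to $H_*\Omega Y$; compare [Kan88]. Assume for now that $Y$ has finite type.

The term $E^2=\operatorname{Ext}_{H^*Y}(\mathbb F_p,\mathbb F_p)$ is generated by primitive classes. There is one class $a_x$ of filtration $1$ and degree $|x|-1$ for each Borel generator $x$. There is one class $b_x$ of filtration $2$ and degree $p^h|x|-2$ for each defining relation $x^{p^h}=0$. For odd $p$ these generate a free graded commutative algebra. For $p=2$ the relations are $a_x^2=b_x$ if $x^2=0$, and $a_x^2=0$ otherwise. The classes of filtration at least $2$ in $H_*\Omega Y$ form the kernel of $\sigma$.

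The differential $d^r$ preserves primitives and raises filtration by $r$. Since odd primitives have filtration $1$, it vanishes on even primitives. It sends odd primitives into filtration $r+1$. All powers of $F$ are injective on the primitives there, because earlier targets have filtration at most $r$. A basis of the new targets therefore generates a polynomial Hopf subalgebra and is a regular sequence.

By induction every $E^r$ is primitively generated. Write $\mathfrak g^r$ for its even primitives. We obtain:

- $\mathfrak g^\infty=\mathfrak g^2/\mathfrak b$, where $\mathfrak b$ is generated under $F$ by the targets of differentials. It lies in filtration at least $3$, and $\dim(\mathfrak b/F\mathfrak b)_{2m}\le\dim P_{m+1}(Y)$.
- The indecomposables of $E^\infty$ have filtration $1$, or else have filtration $2$ and degree congruent to $-2$ modulo $2p$.
- The kernel of $F$ on $\mathfrak g^2_{2k}$ is zero for odd $p$, and is $P^1_{2k+1}(Y)$ for $p=2$.

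These statements come from natural maps. Every $Y$ is a filtered colimit of loop spaces of finite complexes, so they hold without finite type. The same remark applies to the natural maps below.

Next, for a connected graded commutative algebra $A$, let $\operatorname{Rel}A$ be the space of minimal relations, that is, the indecomposables of $\operatorname{Tor}^A_2(\mathbb F_p,\mathbb F_p)$. Suppose $A$ is a Hopf algebra with augmentation ideal $\mathfrak m$, and let $\mathfrak k$ be the ideal of elements with zero $p$-th power. By Borel's theorem, taking $p$-th powers in a minimal presentation gives a natural isomorphism
$$(\mathfrak k/\mathfrak m\mathfrak k)_{2k}\cong(\operatorname{Rel}A)_{2pk}.$$
If $A$ is bicommutative, the left side is the kernel of $F$ on its Dieudonné module in degree $2k$.

(a) We claim that taking leading terms identifies $W_k(Y)$ with the part of $\mathfrak g^2_{2pk-2}$ in filtration $2$. The map is injective because there are no primitives of higher filtration in this degree.

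For surjectivity, represent a given class by $z\in H_*\Omega Y$. By [MM65] there is a primitive $z'$ congruent to $z$ modulo decomposables. For $p=2$ this requires $Vz$ to be decomposable, which holds because $Vz$ has odd degree and filtration at least $2$. The classes of $z$ and $z'$ in filtration $2$ differ by a decomposable primitive. This is zero for odd $p$. For $p=2$ it is removed by adding to $z'$ the square of an odd primitive.

Thus $W_k(Y)$ is dual to $(\mathfrak k/\mathfrak m\mathfrak k)^{2k}$ for $A=H^*Y$, which gives both assertions.

(b) By (a), $W_k(Y)$ is naturally a subspace of $H_{2k}Y/VH_{2pk}Y$. In finite type it is the annihilator of $\mathfrak m\mathfrak k$. Given $u\in P^a_k(Y)$, define $u'$ by $u'(x^{p^a})=u(x)$ for Borel generators $x$, and by zero on all other monomials. Then $u'$ annihilates $\mathfrak m\mathfrak k$ and $V^au'=u$. So the image of
$$V^a:W_k(Y)\to V^aH_{2k}Y/V^{a+1}H_{2pk}Y$$
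contains $P^a_k/P^{a+1}_{pk}$.

(c) The kernel is $(\operatorname{Rel}H_*\Omega Y)_{2pk}$. A presentation of $E^\infty$ lifts to one of $H_*\Omega Y$, so its dimension is at most that of the kernel of $F$ on $\mathfrak g^\infty_{2k}$. This in turn is at most
$$\dim(\mathfrak b/F\mathfrak b)_{2pk}+\dim\ker(F|\mathfrak g^2_{2k})\le\mu_{pk+1}(Y).$$

(d) The triple loop space $\Omega Y$ carries Cohen's top operation $\xi$ [Coh76, §1]. This operation preserves primitives and commutes with suspension. For $y\in W_k(Y)$ we therefore have $\xi y=Q^{pk}y\in W_{pk}(Y)$.

Cohen's Nishida relation expresses $\mathcal P^1_*\xi y$ as $-y^p$ plus iterated Browder brackets having $\mathcal P^1_*y$ as an entry. For $p=2$ there is also the term $Q^{4k-1}Sq^1_*y$. Both $\mathcal P^1_*y$ and $Sq^1_*y$ are primitives in the kernel of $\sigma$, in degrees not congruent to $-2$ modulo $2p$. They are therefore decomposable, and hence are $p$-th powers [MM65]. It follows that $Sq^1_*y=0$, since its degree is odd. The brackets vanish because they are derivations in each variable. Thus $y^p=-\mathcal P^1_*\xi y$. ∎

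## 3. Steenrod operations on sparse modules

Let $\mathcal A$ be the algebra of reduced powers if $p$ is odd, and the Steenrod algebra if $p=2$. Let $I$ be its augmentation ideal. By May's theorem [May64], [Rav86, §3.2], $\bigoplus I^r/I^{r+1}$ is the restricted enveloping algebra of the Lie algebra of strictly triangular matrices.

Explicitly, there are generators $e_{ab}$ for $0\le a<b$, of filtration $b-a$ and of degree proportional to $p^b-p^a$. They satisfy $e_{ab}^p=0$ and $[e_{ac},e_{cb}]=\pm e_{ab}$, and all other pairs commute. We call $b-a$ the *length* of $e_{ab}$.

**Proposition 3.1.** *Let $N$ be a nonnegatively graded $\mathcal A$-module that is nonzero in $O(\log^dD)$ degrees $\le D$. Put $\nu=\lceil\log_pD\rceil+1$. For large $D$, the module $I^{(2d+2)\nu}N$ vanishes in degrees $\le D$.*

*Proof.* Factor out the part of $N$ above degree $D$. Let $r$ be maximal with $I^rN\ne0$, and suppose that $r\ge(2d+2)\nu$. Then $I^r/I^{r+1}$ acts on $N$. Choose a homogeneous $y$ and a product of letters $e_{ab}$, of total length $r$, that does not kill $y$. Take the number $t$ of letters to be minimal.

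Reordering the letters does not change the value on $y$, since commutators have fewer letters. So no letter occurs $p$ times. All indices are at most $\nu$. Any subproduct, applied to $y$ first, gives a nonzero element of $N$.

Suppose $t\ge\sqrt\nu$. Then either the indices $a$ or the indices $b$ take at least $\sqrt{t/p}$ values. In the first case choose letters with distinct $a$. In the second choose letters whose indices $b$ differ pairwise by at least $2$. Either way we get at least $\frac12\sqrt{t/p}$ letters whose degrees have distinct subset sums. So $N$ is nonzero in $2^{c\nu^{1/4}}$ degrees for a constant $c>0$, which is too many.

Suppose $t<\sqrt\nu$. The letters of length at least $\sqrt\nu$ have total length greater than $(2d+1)\nu$. Hence there are $2d+1$ of them, $e_{a_ib_i}$, and an integer $g$ with $a_i<g\le b_i$ for all $i$. Choose distinct even integers $c_i\in(a_i,b_i)$, different from all the $a_j$ and $b_j$. Write
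$$e_{a_ib_i}=\pm[e_{a_ic_i},e_{c_ib_i}].$$
The halves belonging to different $i$ commute. Expanding the commutators, we find a product containing one half for each $i$ that does not kill $y$.

Once the pattern of left and right halves is fixed, the degree of this product determines $\sum\pm p^{c_i}$, and hence the set $\{c_i\}$. So $N$ is nonzero in at least $c\,\nu^{(2d+1)/2}$ degrees, which is again too many. ∎

**Corollary 3.2.** *Let $Y$ be a simply connected double loop space of finite type with $\gamma_Y=O(\log^dD)$, and let $\varepsilon>0$. There is an integer $h$ such that*
$$\mu_k(Y)\le\sum_{b=0}^{h-1}w_{p^bk}(Y)$$
*for all large $k$ with $p\nmid k$ and $\alpha(k)\ge\varepsilon\log_pk$.*

*Proof.* The module $N=PH^*Y$ is nonzero only in degrees of simple generators. The indecomposables of $\mathcal A$ have degrees proportional to powers of $p$, so $\mathcal P^k\in I^{\alpha(k)}$. Thus $y^{p^c}\in I^{c\alpha(k)}N$ for every $y\in N$ of degree $2p^ak$.

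Fix $c>(2d+2)/\varepsilon$. By Proposition 3.1 these powers vanish for $a\le c+2$ and large $k$. Dually, $V^cM_{p^{a+c}k}$ lies in the image of $F$. Applying $V$ once more gives
$$V^{c+1}M_{p^{c+1}m}\subset pM_m\qquad\text{for } m=k\text{ and }m=p^{c+1}k.$$
With $h=2c+2$ we get $V^hM_{p^hk}\subset p^2M_k=0$. Now filter $M_k$ by the images of the powers of $V$ and use Proposition 2.7(a). ∎

The next statement is close to [CCS07a, Theorem 5.3], but does not assume that $TH^*Z$ has finite type. For Lannes' functor $T$ and its reduced version $\overline T$ see [Sch94].

**Proposition 3.3.** *Let $Z$ be a connected $p$-complete loop space of finite type with $\gamma_Z=O(\log^dD)$. Then some iterated loop space of $Z$ is null.*

*Proof.* Put $Q=QH^*Z$ and $e=d+1$. We first show that $\overline T^eQ=0$. Otherwise there is a nonzero map $Q\to(\widetilde H^*L)^{\otimes e}\otimes J$ with $J$ finite. Then a suspension of a nonzero submodule $N\subset(\widetilde H^*L)^{\otimes e}$ is a subquotient of $Q$.

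After applying Milnor primitives if $p$ is odd, we find in $N$ a nonzero homogeneous polynomial $z$ in the polynomial generators $t_1,\dots,t_e$. Let $\prod t_i^{c_i}$ be one of its monomials; all $c_i$ are positive. Apply the Milnor coaction $t\mapsto\sum t^{p^b}\otimes\xi_b$. If $0<b_1<\dots<b_e$ and $p^{b_{i+1}-b_i}>\deg z$, then the coefficient of $\prod\xi_{b_i}^{c_i}$ contains the monomial $\prod t_i^{c_ip^{b_i}}$. These coefficients occupy at least $c\log^eD$ different degrees $\le D$, a contradiction.

Morel's theorem [Mor96] says that $T$ computes the continuous cohomology of $\operatorname{Map}(L,-)$ on fibrant profinite spaces, with no finiteness hypothesis. The functor $T$ commutes with indecomposables, and $\operatorname{Map}(L,Y)\simeq Y\times\operatorname{Map}_*(L,Y)$ for a loop space $Y$. Hence $\overline T^eQ$ is the module of indecomposables of the continuous cohomology of $\operatorname{Map}_*(L^{\wedge e},Z)$. So the base component of this space is contractible, and $\operatorname{Map}_*(\Sigma L^{\wedge e},Z)\simeq *$.

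It remains to note that $\operatorname{Map}_*(L\wedge L,E)\simeq *$ implies $\operatorname{Map}_*(\Sigma^2L,E)\simeq *$ for any $E$. Indeed, $K(\mathbb Z/p,2)$ is a retract of $SP^\infty(L\wedge L)$, which is built from $L\wedge L$ by pointed homotopy colimits [Far96, 4.A]. The cofiber of $\Sigma L\to K(\mathbb Z/p,2)$ is built from the spaces $\Sigma^rL^{\wedge r}$, $r\ge2$, by the bar filtration. Both spaces thus have contractible mapping spaces to $E$, and the implication follows from the cofiber sequence. Applying it $e-1$ times finishes the proof. ∎

**Lemma 3.4.** *Let $f:Y\to Y'$ be a map of simply connected spaces, with $Y$ of finite type and $Y'$ null. Then $f_*$ vanishes on $\bigcap_aV^a\widetilde H_*Y$.*

*Proof.* Let $E$ be an elementary abelian $p$-group. Every map of unstable algebras $H^*Y\to H^*BE$ is induced by a map $BE\to Y$, by Lannes' theorem. The composite of that map with $f$ is null-homotopic. A class killed by all such algebra maps is nilpotent; see [Sch94] for both results. Thus $f^*\widetilde H^*Y'$ consists of nilpotent classes, which is the dual of the claim. ∎

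## 4. Trees of digits

**4.1.** In this section $j\ge2$, and $Y_1,\dots,Y_j$ are simply connected double loop spaces of finite type with $Y_{i+1}=\Omega Y_i$. We assume that each $\gamma_{Y_i}$ is bounded by a power of $\log D$. We also fix a simply connected double loop space $X$, not necessarily of finite type, of which $Y_1$ is a connected cover.

We identify a nonnegative integer with the word of its digits in base $p$, with $0$ corresponding to the empty word. Write $\mathtt e$ for the digit $p-1$ and $\mathtt f$ for the digit $p-2$. For example, if $u=k-1$ then $u\mathtt e^b=p^bk-1$. Two words are *incomparable* if neither is a prefix of the other. Put
$$\tau_1(u)=w_{u+1}(X),\qquad \tau_i(u)=w_{u+1}(Y_i)\quad(2\le i\le j).$$

**Proposition 4.2.** *Let $\kappa=3j+4$. There is $c>0$ with the following property. For every $R\ge1$, all sufficiently large $\lambda$, and every set $S$ of pairwise incomparable words with at most $3\lambda$ digits and digit sum at least $\lambda$,*
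$$s_{Y_j}(p^{\kappa\lambda})\ge c\,\lambda^j\sum_{u\in S}\min(\tau_1(u),R).$$

*Proof.* Every word below has digit sum at least $\lambda$ and fewer than $\kappa\lambda$ digits. So for large $\lambda$, Corollary 3.2 applies to all the $Y_i$ with a single $h$. By Lemma 2.5 and Proposition 2.7(a) it also applies to $X$, and the relevant Dieudonné groups of $\Omega X$ and $Y_2$ agree.

1) Let $u=k-1$. The inclusion $W_k(Y)\subset M_{pk-1}(\Omega Y)$ and Corollary 3.2 give, for $i<j$,
$$\tau_i(u)\le\sum_{b<h}\tau_{i+1}(u\,\mathtt f\,\mathtt e^b).\tag{1}$$
By Proposition 2.7(c),
$$\dim F^{a-1}W_k-\dim F^aW_k\le\mu_{p^a(pk-1)+1}.$$
By Proposition 2.7(d) and the Cartan formula, $F^tW_k\subset\mathcal P_*^{p^{t-1}}F^{t-1}W_{pk}$. Hence $\dim F^tW_k\le w_{p^tk}$ by induction. Combining these with Corollary 3.2, we get for $t\ge1$
$$\tau_i(u)\le\tau_i(u\,\mathtt e^t)+\sum_{a=1}^t\sum_{b<h}\tau_i(u\,\mathtt e\,\mathtt 0^a\mathtt e^b).\tag{2}$$

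If a term on the right has only $t'<t$ new digits, apply (2) to it with $t-t'$ in place of $t$, and continue. We end with terms having between $t$ and $t+h$ new digits. The new digits form a sequence of blocks $\mathtt e\,\mathtt 0^a\mathtt e^b$, possibly followed by a power of $\mathtt e$. This decomposition is determined by the word together with the last value of $b$. Each word therefore occurs at most $h$ times, and
$$\sum_v\tau_i(uv)\ge\tau_i(u)/h,\tag{3}$$
where $v$ runs over the words that begin with $\mathtt e$ and have between $t$ and $t+h$ digits.

2) Let $q=\lfloor(\lambda-1)/(h+1)\rfloor$, and assume $q\ge2R$. Call $v$ a *top word* if $\tau_i(v)>0$. We claim that every top word $u$ has a set $S_u$ of extensions by at most $2\lambda+2h$ digits such that the words $v\mathtt f$, $v\in S_u$, are pairwise incomparable and
$$\sum_{v\in S_u}\min(\tau_i(v),R)\ge\frac q{2h}\min(\tau_i(u),R).\tag{4}$$

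Measure depth by the number of digits added to $u$. Take the top words of depth between $\lambda$ and $\lambda+h$, and form the tree of their prefixes of depth between $0$ and $\lambda$. Let $\omega$ be its number of leaves.

By (3), if $v$ is a top word of depth less than $\lambda$, then $v\mathtt e$ lies in the tree. Call $v$ *bad* if $v\mathtt f$ also lies in it, and *good* otherwise. Bad words are branch points, so there are fewer than $\omega$ of them. For good words $v$, the words $v\mathtt f$ are pairwise incomparable.

Suppose $\omega\le q/2$. The interval $[1,\lambda-1]$ contains $q$ disjoint intervals $[t,t+h]$, and at least half of them contain the depth of no bad word. Applying (3) to these intervals proves (4), with $S_u$ the set of good words.

Suppose $\omega>q/2$. Choosing one top word above each leaf gives $\omega$ incomparable top words. So in both cases we can make the left side of (4) at least $q/2h$, using at most $\lambda+h$ digits. Apply this weaker statement to each of the $\omega$ chosen words. The total is at least $q^2/4h\ge qR/2h$, which proves (4).

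3) Apply (4) with $i=1$ to every $u\in S$. By (1), each resulting $v$ has an extension $v\mathtt f\mathtt e^b$ with $\tau_2(v\mathtt f\mathtt e^b)\ge\tau_1(v)/h$. These extensions are pairwise incomparable, and we have added at most $3\lambda$ digits.

Repeat this for $i=2,\dots,j-1$, and then apply (4) once more with $i=j$. The sum of the truncated values is multiplied by at least $(q/2h^2)^j$. By Proposition 2.7(a), the result is a lower bound for the number of tops of $Y_j$ in degrees at most $p^{\kappa\lambda}$. ∎

## 5. Nullification and $p$-compact groups

Here is the precise form of the classification.

**Theorem 5.1.** *Let $n\ge2$, let $B$ be an $n$-connected $p$-complete space of finite type, and let $Z=\Omega^nB$. The following are equivalent.*

(i) $\gamma_Z=O(\log^{n-1}D)$.

(ii) *There is a fibration $\Phi\to B\to BG$, where $G$ is a simply connected $p$-compact group, $\pi_i\Phi=0$ for $i>2n$, and $\pi_{2n}\Phi$ is torsion free.*

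*One may take for $BG$ the $p$-completion of the $\Sigma L$-nullification of $B$. If $\gamma_Z=o(\log^{n-1}D)$, this space is contractible.*

**Corollary 5.2.** *Let $A$ be a simply connected finite complex such that $H_*\Omega A$ grows at most polynomially, and let $j\ge1$. If a retract of $\Omega_0^jA$ has the homotopy type of a $(j+2)$-fold loop space, then it is $p$-adically a torus. In particular $\Omega_0^jS^m$ is not a $(j+2)$-fold loop space for any $m\ge2$.*

We give the two short deductions before proving the theorem.

*Proof of Theorem 1.1.* Apply Theorem 5.1 to the $n$-connected delooping $B$ of $Z$. Part 1 is immediate. In part 2, $Z$ has finitely many nonzero homotopy groups, and Lemma 2.3(c) places them below degree $n$. Then $B$ is $n$-connected with no homotopy above degree $2n-1$. By the Freudenthal theorem it is a Postnikov section of $\Omega^\infty\Sigma^\infty B$, and so an infinite loop space. ∎

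*Proof of Corollary 5.2.* Let $Z$ be the $p$-completion of the retract. Lemma 2.3(a) gives $\gamma_Z=O(\log^jD)$, so $Z$ has finitely many nonzero homotopy groups by Theorem 1.1. It is also null, by Miller's theorem [Mil84].

Suppose $\pi=\pi_rZ$ is the last nonzero group. Then $\Omega_0^{r-1}Z=K(\pi,1)$ is null, so $\pi$ is torsion free. If $r\ge2$, the universal cover $K(\pi,2)$ of $\Omega_0^{r-2}Z$ would be null, which is false. Thus $Z$ is a completed torus. The last assertion follows because $S^m$ has infinitely many nonzero $2$-primary homotopy groups [Ser53]. ∎

*Proof of Theorem 5.1.* Suppose first that we have a map $B\to BG$ whose fiber $\Phi$ has finitely many nonzero homotopy groups. Let $\Phi'$ be the fiber of $B\langle n+1\rangle\to BG\langle n+1\rangle$. It has the same homotopy groups as $\Phi$ in degrees at least $2n$. Put $U=\Omega^n(BG\langle n+1\rangle)$, so that $\gamma_U=O(\log^{n-1}D)$ by Lemma 2.3(a). There are fibrations
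$$\Omega^n\Phi'\to\widetilde Z\to U,\qquad U\to\Omega^{n-1}\Phi'\to B\widetilde Z.$$
By Lemma 2.3 and the Serre spectral sequence, the first shows that (ii) implies (i). If (i) holds, the second gives $\gamma_{\Omega^{n-1}\Phi'}=O(\log^nD)$, and hence the conditions on $\Phi$ in (ii).

It remains to assume (i) and construct such a map. Let $B'$ be the $\Sigma L$-nullification of $B$. Then $G'=\Omega B'$ is the $L$-nullification of $\Omega B$ [Far96]. By Proposition 3.3 some iterated loop space of $\Omega B$ is null. Bousfield's theorem then says that the fiber of $\Omega B\to G'$ is connected and has finitely many nonzero homotopy groups; see [Bou94, Theorem 7.2] and [CCS07a, §3]. So $G'$ is simply connected. It suffices to prove that $H_*G'$ is finite-dimensional, and that it is trivial when $\gamma_Z=o(\log^{n-1}D)$.

Put $X'=\Omega G'$, and let $X$ be its universal cover. Both are null. Choose $j\ge n$ with $B\langle j+2\rangle\simeq B'\langle j+2\rangle$, and put $Y_i=\Omega^{i+1}(B\langle j+2\rangle)$. By Lemma 2.3 we are in the situation of 4.1, and
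$$s_{Y_j}(D)=O(\log^jD),\tag{5}$$
with $o$ in place of $O$ under the stronger hypothesis. We proceed in six steps.

1) *Tops control homology.* For a finite $2$-connected subcomplex $K$ of $B'$, let $B_K$ be the homotopy pullback of $B'\to B'[j+2]\leftarrow K[j+2]$. These spaces have finite type, they all have the same $(j+2)$-connected cover, and their filtered colimit is $B'$. Put $G_K=\Omega B_K$ and $X_K=\Omega^2(B_K\langle3\rangle)$. By Lemma 2.5,
$$W_k(G_K)\to W_k(G')\ \text{ and }\ W_k(X_K)\to W_k(X)\ \text{ are injective if }\alpha(k-1)\ge j+2.\tag{6}$$
The condition holds for $p^bk$ whenever $b$ is large.

Let $K_0\to B'$ be a map from a finite $3$-connected complex, and let $X_0=\Omega^2K_0$. We claim:

(7) *If $W_{p^bk}(X_0)\to W_{p^bk}(X)$ is onto for all $b\ge0$, then $M_k(X_0)\to M_k(X)$ is onto.*

Let $m=p^bk$ with $b$ large, and let $K$ contain the image of $K_0$. By (6), $W_{p^am}(X_0)\to W_{p^am}(X_K)$ is onto for all $a$. So for every $a$, the group $M_m(X_K)$ is the sum of the image of $M_m(X_0)$ and $V^aM_{p^am}(X_K)$. The latter subgroups stabilize because $M_m(X_K)$ is finite. By Lemma 3.4 their limit maps to zero in $M_m(X)$.

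Taking the colimit over $K$ proves surjectivity for $m$. Descending induction on $b$, using Proposition 2.7(a), proves it for $k$. When $K_0$ is a point we obtain the first of the following implications:
$$\begin{aligned}M_k(X)\ne0&\implies W_{p^bk}(X)\ne0\text{ for some }b\ge0,\\ \mu_k(G')\ne0&\implies W_{p^bk}(G')\ne0\text{ for some }b\ge0.\end{aligned}\tag{8}$$

For the second, suppose that all $W_{p^bk}(G')$ vanish, and let $y\in P^a_k(G')$. By Proposition 2.7(b), $y\in P^{a+b}_{p^bk}(G')$ for all $b$. Fix a large $b$ and lift $y$ to $P^{a+b}_{p^bk}(G_K)$ for some $K$. By (6) and Proposition 2.7(b), the lift lies in the image of every power of $V$. Lemma 3.4 gives $y=0$.

2) *The tree of tops has finitely many ends.* From now on a top word is a word $k-1$ with $W_k(X)\ne0$. Let $\mathcal T$ be the tree of all prefixes of top words. By (8), $M_k(X)\neq0$ implies $k-1\in\mathcal T$.

Let $u=k-1$ be a top word. If $FW_k(X)\ne0$, then $u\mathtt e$ is a top word by Proposition 2.7(d). Otherwise Proposition 2.7(c) gives $M_m(X)\ne0$ for $m=p(pk-1)+1$. Then $u\mathtt e\mathtt 0\mathtt e^b$ is a top word for some $b$, and we take the least such $b$.

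Iterating gives an infinite sequence of top words, in which at least half of the added digits are $\mathtt e$. Corollary 3.2 with $\varepsilon=1/3$, transferred to $X$ by Lemma 2.5, shows that the values of $b$ stay bounded. So for all large $\lambda$, the word $u$ extends to a top word with at most $3\lambda$ digits and digit sum at least $\lambda$.

Proposition 4.2 and (5) now bound the number of pairwise incomparable top words. Therefore $\mathcal T$ has finitely many branch points, and beyond them it consists of finitely many infinite rays. Under the stronger hypothesis there are no top words at all.

3) *$F$ is injective on $W_k(X)$ for large $k$.* Suppose it is not injective for some $k$. Put $u=k-1$ and $m=p(pk-1)+1=u\mathtt e\mathtt 1$. Then $M_m(X)\ne0$, so $u\mathtt e\mathtt 0\in\mathcal T$. Also $M_{p^rm}(X)=M_{p^rm}(X')$ for all $r$, by Lemma 2.5.

If all these groups are nonzero, then $u\mathtt e\mathtt 0\mathtt e\mathtt e\mathtt e\cdots$ is a ray of $\mathcal T$. Each ray has this form for at most one $u$.

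Otherwise, let $r\ge1$ be least with $M_{p^rm}(X')=0$. Proposition 2.7(c), applied to $G'$, gives $\mu_{p^rm+1}(G')\ne0$. By (8), $W_{k'}(G')\ne0$ for some $k'=p^b(p^rm+1)$. Thus $M_{pk'-1}(X)\ne0$ by Lemma 2.5, and $\mathcal T$ contains
$$pk'-2=p^{r+b+1}m+p^{b+1}-2.$$
This word has the prefix $m=u\mathtt e\mathtt 1$. So $u\mathtt e$ is a branch point of $\mathcal T$.

By Step 2, each alternative occurs for only finitely many $k$.

4) *The groups $M_k(X)$ have bounded length for large $k$.* Call two integers equivalent if their ratio is a power of $p$. Step 3 and Proposition 2.7(d) give $w_k(X)\le w_{pk}(X)$ for large $k$. So every ray of $\mathcal T$ ends in $\mathtt e\mathtt e\mathtt e\cdots$. Hence $W_k(X)$ vanishes outside finitely many equivalence classes, and by (8) so does $M_k(X)$.

Apply Proposition 4.2 to the single word $(k-1)\mathtt e^\lambda$. Since its constant does not depend on $R$, (5) bounds the numbers $w_{p^\lambda k}(X)$. So there are $C$ and $k_0$ such that, for all $k\ge k_0$, the map $F$ is injective on $W_k(X)$ and $w_k(X)=w_{pk}(X)\le C$. Enlarge $k_0$ beyond the least member of each of the finitely many classes.

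Choose $K_0$ as in Step 1 so that the image $U_k$ of $W_k(X_0)\to W_k(X)$ is everything for $k_0\le k<pk_0$. Proposition 2.7(d) for $X_0$ gives $FU_k\subset\mathcal P^1_*U_{pk}$. Thus $\dim U_{pk}\ge\dim U_k$, and $U_k=W_k(X)$ for all $k\ge k_0$. By (7), $M_k(X_0)\to M_k(X)$ is onto for these $k$.

A fixed power $V^h$ vanishes on $\widetilde H_*X_0$. To see this, use Arone's tower [Aro99, AK02]. It converges to $\Sigma^\infty\Omega^2K_0$, and its $r$-th layer is
$$\mathcal C_2(r)_+\wedge_{\Sigma_r}(\Sigma^{-2}K_0)^{\wedge r},$$
where $\mathcal C_2$ is the little squares operad. The homology of this layer lies in degrees between $2r$ and $r\dim K_0$. So a cohomology class $x$ of degree $d$ comes from the $d$-th stage, and all Steenrod operations on it vanish above degree $d\dim K_0$. In particular $x^{p^h}=0$ if $p^h>\dim K_0$.

Filtering by the images of the powers of $V$, we conclude that
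$$\mu_k(X)\le hC\qquad(k\ge k_0).\tag{9}$$

5) *$G'$ has finite type.* We have $W_k(G')\subset P_{pk-1}(X')$, and the integers $pk-1$ are pairwise inequivalent. By Step 4 and Lemma 2.5, $W_k(G')=0$ for large $k$. Then (8) gives $\mu_k(G')=0$ for large $k$.

Suppose that $\mu_k(G')$ is infinite for some $k$, and take the largest such $k$. By Proposition 2.7(b), some $W_{p^bk}(G')$ is infinite. So $P_m(X')$ is infinite for some $m\ge k$. By Proposition 2.7(c) and the choice of $k$, the map $F$ has finite kernel on every $P_{p^rm}(X')$. All these groups are then infinite, contradicting (9) and Lemma 2.5.

Thus every $\mu_k(G')$ is finite. The same argument now shows that every $P_m(X')$ is finite.

Suppose $H_dG'$ is the first infinite homology group of $G'$. It contains infinitely many primitives, so $d$ is odd. By the Serre spectral sequence, $H_{d-1}X'$ is the first infinite homology group of $X'$. It too contains infinitely many primitives, and its degree is even. This is a contradiction.

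Under the stronger hypothesis, Step 2 and (8) give $M_k(X)=0$ for all $k$. The preceding argument, with "nonzero" in place of "infinite", then proves that $\widetilde H_*G'=0$.

6) *$H_*G'$ is finite-dimensional.* By Step 5, $H^*G'$ has finitely many simple generators of even degree. So in the spectral sequence of Proposition 2.7 for $G'$, the module $\mathfrak b$ is finitely generated under $F$. Also, all but finitely many of the classes $a_x$ with $|x|$ odd are polynomial generators of $E^2$.

If $H^*G'$ had infinitely many generators of odd degree, $\mathfrak g^\infty$ would have infinite rank over $\mathbb F_p[F]$. Comparing Poincaré series gives $\mu_k(X')=\dim\mathfrak g^\infty_{2k}$. We would then have
$$\frac1{\log D}\sum_{k\le D}\mu_k(X')\longrightarrow\infty.$$
But by Step 4 and Lemma 2.5, the numbers $\mu_k(X')$ are bounded and vanish outside finitely many equivalence classes. Hence $H^*G'$ has finitely many simple generators. The $p$-completion of $B'$ is the required space $BG$. ∎

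We finish by stating the second part of Theorem 1.1 in the language of [BCV04].

**Theorem 5.3.** *Let $Z$ be a connected $p$-complete space of finite type with $\gamma_Z=O(\log^dD)$. If $Z$ is weakly equivalent to a $\mathcal T^{S^{d+2}}$-algebra, then it is weakly equivalent to a $\mathcal T^{S^n}$-algebra for every $n$.*

This follows from Theorem 1.1 with $n=d+2$ and the recognition principle of [BCV04]. The number $d+2$ cannot be lowered. The completion of $\Omega_0^dS^3$ is a $(d+1)$-fold loop space with the stated growth, and it has infinitely many nonzero homotopy groups.
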